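\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Res}{\mathcal R}

\begin{document}
\title{Kac--Moody groups of indefinite type, $L^p$-actions and strong property~(T)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that split Kac--Moody groups of indefinite type over finite fields have fixed-point-free isometric actions on $L^p$ for all large~$p$, and that they do not have Lafforgue's strong property~(T). No hyperbolicity assumption on the Weyl group is needed.
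\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be an indecomposable generalized Cartan matrix of size~$n$. We write $\Lambda_A(R)$ for the simply connected minimal Kac--Moody group over a commutative ring~$R$~\cite{tits}. The group $\Lambda_A(\F_q)$ acts on a locally finite building~$X$, and the \emph{complete} Kac--Moody group~$G$ is the closure of its image in $\operatorname{Aut}(X)$. Let $N\subset G$ be generated by the standard lifts of the simple reflections of the Weyl group. These lifts are defined over~$\mathbb Z$. For $g\in G$, let $|g|$ be the gallery distance by which $g$ moves the base chamber.

\begin{mainthm}[Theorem~\ref{thm:lp}, Theorem~\ref{thm:hilbert}]
Let $A$ be of indefinite type and let $q\ge n$.
\begin{enumerate}
\item For every $p\ge C_0\log q$, where $C_0$ is an absolute constant, $G$ has a continuous affine isometric action on an $L^p$-space in which $N$ has unbounded orbits.
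\item The group $G$ has a continuous affine action on a Hilbert space whose linear part has norm $O((1+|g|)^8)$ and in which $N$ has no fixed point.
\end{enumerate}
\end{mainthm}

\paragraph{Relation to higher rank rigidity}
A group has property $FL^p$ if all its continuous affine isometric actions on $L^p$-spaces have fixed points. It has \emph{strong property~(T)}~\cite{laf} if for every length function~$\ell$ there is $s>0$ with the following property: for every $C\ge1$ there are compactly supported measures~$m_i$ such that $\pi(m_i)$ converges to a projection onto the invariant vectors, for every continuous Hilbert space representation~$\pi$ with $\|\pi(g)\|\le Ce^{s\ell(g)}$.

If $A$ is untwisted affine and $n\ge3$, then $G$ is essentially a simple algebraic group of higher rank over $\F_q(\!(t)\!)$. It then has $FL^p$ for all $p\in(1,\infty)$~\cite{bfgm} and strong property~(T)~\cite{laf,liao}. Many Kac--Moody groups of indefinite type share other rigidity features of these groups and their lattices: they have property~(T)~\cite{dj,er} and satisfy a normal subgroup theorem, which even makes them simple modulo the centre~\cite{cr}. Moreover, for each fixed~$p$ there are fixed point theorems on~$L^p$ for groups of Kac--Moody type over sufficiently large fields~\cite{bourdon,opp}. It is therefore natural to ask whether some group of indefinite type has strong property~(T), or $FL^p$ for all~$p$ at once. The answer is negative over every finite field.

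\begin{maincor}
Let $A$ be of indefinite type and let $R$ be a commutative ring with a homomorphism to~$\F_q$, for example $\F_q$ or~$\mathbb Z$. Then $\Lambda_A(R)$ does not have strong property~(T), and it does not have $FL^p$ for any $p\ge C_0\log(nq)$. If $q\ge n$, the same holds for the complete group~$G$.
\end{maincor}

\begin{proof}
Choose a power $q'$ of $q$ with $n\le q'\le nq$. The group $\Lambda_A(R)$ maps to the complete group over~$\F_{q'}$, and the image contains~$N$. Theorem~\ref{thm:lp} therefore gives the claim on~$FL^p$.

Theorem~\ref{thm:hilbert} gives a representation~$\pi$ of polynomial growth with respect to the length function~$|\cdot|$, and a non-zero invariant functional~$E$ that vanishes on all invariant vectors. Suppose that we had measures $m_i$ as above, and let $P=\lim\pi(m_i)$. The trivial representation shows that their total masses tend to~$1$. Hence $E=E\circ P=0$, a contradiction. Both arguments apply equally to~$G$.
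\end{proof}

\paragraph{Related work}
The closest earlier results all assume a form of hyperbolicity.
\begin{itemize}
\item Hyperbolic groups have neither $FL^p$ for large~$p$~\cite{bp,yu} nor strong property~(T)~\cite{laf}. These arguments cover Kac--Moody groups whose Weyl group is Gromov hyperbolic. Section~\ref{sec:hilbert} adapts Lafforgue's construction to a graph that is not locally finite.
\item Actions on $\ell^p$ of relatively hyperbolic groups are studied by Chatterji and Dahmani~\cite{cd} and also arise from Gerasimov's Floyd maps~\cite{ger}, which we use. Caprace~\cite{cap} determined which Coxeter groups and buildings are relatively hyperbolic. By his criterion, the Weyl group whose Coxeter graph is a $9$-cycle with all labels~$4$ is not hyperbolic relative to any proper parabolic subgroups. Our theorem includes such cases.
\item Kac--Moody groups of indefinite type contain rank one isometries~\cite{cf}. Weak hyperbolicity of this kind is not sufficient in general: Minasyan and Osin~\cite{mo} found acylindrically hyperbolic groups with $FL^p$ for all~$p$.
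\item On the positive side, strong property~(T) is known for higher rank lattices~\cite{dls} and for cocompact lattices on $\tilde A_2$-buildings~\cite{ldlsw}.
\end{itemize}

\paragraph{Questions}
Our methods leave the following points open.
\begin{itemize}
\item Does the corollary hold for the complete group when $q<n$?
\item What is the exact range of~$p$ for which $G$ has $FL^p$?
\item Is there an analogue for non-affine buildings that are not part of a twin building?
\end{itemize}

\paragraph{Overview of this article}
In Section~\ref{sec:retraction} we find a residue of~$X$ modelled on real hyperbolic space, and a $1$-Lipschitz retraction onto it that is equivariant for a lattice in~$G$. This lets us transport actions from the residue to~$G$, whatever the large-scale geometry of~$X$ is. Section~\ref{sec:lp} does this for $L^p$-spaces and Section~\ref{sec:hilbert} for Hilbert spaces.

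\section{Retracting the building onto a residue}\label{sec:retraction}

From now on $A$ is of indefinite type and $q\ge n$.

\subsection{Notation and basic properties}

Let $(W,S)$ be the Weyl group, with length function~$\ell$, real roots~$\Phi$, simple roots~$\alpha_s$ and root groups~$U_\alpha$. We regard $X$ as a set of chambers, with base chamber~$c$, standard apartment $Wc$, Weyl distance~$\delta$ and gallery distance~$d$. Each panel has $q+1$ chambers. The stabilizer $K$ of $c$ in $G$ is compact and open. The group $G$ is unimodular, being topologically generated by finite subgroups, and we give $K$ measure~$1$.

Let $\Gamma$ be generated by the $U_\alpha$ with $\alpha<0$. For $J\subset S$, let $\Phi_J$ be the set of roots in the span of the $\alpha_s$ with $s\in J$, and let $\Gamma_J$ be generated by the $U_\alpha$ with $\alpha\in\Phi_J$ negative. We use three standard facts~\cite[Chapter~8]{ab},~\cite{remy}.
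\begin{itemize}
\item[(B1)] The set $X$ is the disjoint union of the orbits $\Gamma wc$ with $w\in W$. The stabilizer of $wc$ in~$\Gamma$ has order $q^{\ell(w)}$ and is generated by the $U_\alpha$ with $\alpha<0<w^{-1}\alpha$.
\item[(B2)] If $\ell(ws)>\ell(w)$, then $\alpha=-w\alpha_s$ is negative and the $s$-panel of $wc$ is $\{wsc\}\cup U_\alpha wc$.
\item[(B3)] There is a homomorphism $\theta\colon\Gamma\to\Gamma_J$ that is the identity on $U_\alpha$ for $\alpha\in\Phi_J$ and trivial on the other negative root groups.
\end{itemize}
Fact (B3) is the Levi decomposition. It also follows from the presentation of $\Gamma$ by its root groups and their commutator relations~\cite{tits}: a positive combination of two negative roots lies in~$\Phi_J$ only if both of them do.

The first part of the next lemma is due to R\'emy~\cite{remy99} and Carbone--Garland~\cite{cg}.

\begin{lem}\label{lem:lattice}
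The group $\Gamma$ is a lattice in $G$ with $\Gamma\cap K=1$, and $G=\Gamma KN$.
\end{lem}

\begin{proof}
By (B1), $\Gamma$ embeds as a discrete subgroup with $\Gamma\cap K=1$, of covolume $\sum_wq^{-\ell(w)}$. The sum converges because $q\ge n$ and at most $n(n-1)^{k-1}$ elements have length $k\ge1$.

If $x\in\Gamma wc$ and $\ell(ws)<\ell(w)$, then by (B2) all other chambers in the $s$-panel of~$x$ lie in $\Gamma wsc$. By induction on $\ell(w)$, every apartment contains a chamber of $\Gamma c$. For the apartment $gNc$ this says that $g\in\Gamma KN$.
\end{proof}

We fix a Borel fundamental domain $D\supset K$ for $\Gamma\backslash G$.

\subsection{A hyperbolic subdiagram}

\begin{lem}\label{lem:J}
There is a subset $J\subset S$ of one of the following kinds.
\begin{enumerate}
\item The group $W_J$ is infinite dihedral and $|J|=2$.
\item The group $W_J$ is generated by the reflections in the facets of a simplex of finite volume in $\HH^m$, where $m=|J|-1\ge2$. For $I\subsetneq J$, either $W_I$ is finite, or $|I|=m$ and $W_I$ is the irreducible affine group that stabilizes an ideal vertex.
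\end{enumerate}
As $A$ varies, only finitely many Coxeter systems $(W_J,J)$ occur, all with $|J|\le10$.
\end{lem}

\begin{proof}
Assume that all Coxeter labels are finite. Then $W$ is neither finite nor affine. Otherwise its Coxeter graph would be a tree or a simply laced cycle, so $A$ would be symmetrizable with positive semidefinite symmetrization.

Choose $J$ minimal among the connected subsets with $W_J$ neither finite nor affine. If $I\subsetneq J$ is connected and affine, then adding an adjacent vertex of~$J$ gives a set that is neither finite nor affine, hence gives~$J$. So every proper subset of~$J$ is of finite type, or connected affine of size $|J|-1$.

The Gram form of $J$ thus has a negative vector, but is positive semidefinite on all coordinate hyperplanes. It is non-degenerate, since a non-zero vector of the radical could be used to move the negative vector into such a hyperplane. Hence $W_J$ is a hyperbolic Coxeter group as in the second case~\cite[Section~6.8]{hum}. These groups have rank at most~$10$~\cite[Section~6.9]{hum}, and our labels lie in $\{2,3,4,6\}$.
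\end{proof}

We fix such a $J$ and denote the $J$-residue of~$c$ by~$Z$. This is a building of type $(W_J,J)$, on which $K$ and $\Gamma_J$ act by type-preserving automorphisms. Let $N_J\subset N$ be generated by the lifts of the elements of~$J$.

\subsection{The retraction}

Write each $w\in W$ as $w=w_Jv$, where $w_J\in W_J$ and $v$ is the shortest element of $W_Jw$.

\begin{prop}\label{prop:rho}
The formula $\rho(\gamma wc)=\theta(\gamma)w_Jc$, for $\gamma\in\Gamma$ and $w\in W$, defines a $\theta$-equivariant $1$-Lipschitz map $\rho\colon X\to Z$ that is the identity on~$Z$.
\end{prop}

\begin{proof}
The element $v^{-1}$ preserves the signs of the roots in $\Phi_J$. So for $\alpha\in\Phi_J$, the roots $w^{-1}\alpha$ and $w_J^{-1}\alpha$ have the same sign. By (B1) and (B3), $\theta$ maps the stabilizer of $wc$ into the stabilizer of $w_Jc$. Hence $\rho$ is well-defined and equivariant.

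Up to the action of $\Gamma$, every panel has the form $\{wsc\}\cup U_\alpha wc$ of (B2). By Deodhar's lemma, either $vs$ is the shortest element of its coset, or $vs=tv$ for some $t\in J$. The second case occurs exactly when $\alpha\in\Phi_J$.
\begin{itemize}
\item In the first case, $(ws)_J=w_J$ and $\theta(U_\alpha)=1$. The panel is mapped to one chamber.
\item In the second case, $(ws)_J=w_Jt$ and $\alpha=-w_J\alpha_t$. The panel is mapped onto $\{w_Jtc\}\cup U_\alpha w_Jc$, which is the $t$-panel of $w_Jc$.
\end{itemize}
Thus $\rho$ is $1$-Lipschitz. Finally, by (B2) the subset $\Gamma_JW_Jc$ of $Z$ is closed under $J$-adjacency. It therefore equals~$Z$, and $\rho$ fixes it pointwise.
\end{proof}

Put $\rho_g=\rho(gc)$. For $g,h\in G$, $\gamma\in\Gamma$ and $k\in K$ we obtain
\begin{equation}\label{eq:rho}
\rho_{\gamma g}=\theta(\gamma)\rho_g,\qquad
d(\rho_g,\rho_{gh})\le|h|,\qquad
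\rho_{kh}=khc\quad\text{if }h\in N_J .
\end{equation}

\section{Actions on \texorpdfstring{$L^p$}{Lp}-spaces}\label{sec:lp}

\begin{thm}\label{thm:lp}
There is an absolute constant $C_0$ such that, for $p\ge C_0\log q$, the group $G$ has a continuous affine isometric action on an $L^p$-space in which $N$ has unbounded orbits.
\end{thm}

\begin{lem}\label{lem:floyd}
There is an absolute constant $\lambda\in(0,1)$ for which we can find $\varphi\colon W_J\to\mathbb R$ and $u\in W_J$ with
\[
|\varphi(ws)-\varphi(w)|\le\lambda^{\ell(w)-1}\quad(w\in W_J,\ s\in J),
\qquad
\liminf_{j\to\infty}\varphi(u^{-j})<\liminf_{j\to\infty}\varphi(u^{j}).
\]
\end{lem}

\begin{proof}
If $W_J$ is dihedral, take the indicator function of a half of the Cayley graph, with its jump next to the identity. Otherwise, give the edge $\{v,w\}$ of the Cayley graph the length $\lambda^{\min(\ell(v),\ell(w))}$. The completion of $W_J$ in the resulting metric $d_\lambda$ is compact. Gerasimov~\cite{ger} proved that, for every finitely generated relatively hyperbolic group, there is $\lambda<1$ such that the identity extends to a continuous map from this completion to the Bowditch compactification. For the lattice $W_J$, the latter is $W_J\cup\partial\HH^m$.

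Let $u$ be loxodromic, let $\zeta$ be an accumulation point of $(u^{-j})_{j>0}$ in the completion, and put $\varphi=d_\lambda(\zeta,\cdot)$. The two fixed points of~$u$ in $\partial\HH^m$ are different, so $\zeta$ is not an accumulation point of $(u^j)_{j>0}$. This gives both inequalities. Since only finitely many $W_J$ occur, one $\lambda$ works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Choose $C_0$ so that $p\ge C_0\log q$ implies $p\ge1$ and $10q\lambda^p<1$. For $x\in Z$, define $f_x\colon Z\to\mathbb R$ by $f_x(z)=\varphi(\delta(z,x))$. The assignment $x\mapsto f_x$ is equivariant under type-preserving automorphisms.

If $x$ and $y$ are $s$-adjacent, then $\delta(z,y)$ is $\delta(z,x)$ or $\delta(z,x)s$. Exactly $q^{\ell(w)}$ chambers $z$ satisfy $\delta(z,x)=w$. Hence
\[
\|f_x-f_y\|_p^p\le\sum_{k\ge0}(10q)^k\lambda^{p(k-1)}=:B^p<\infty .
\]
So $\|f_x-f_y\|_p\le B\,d(x,y)$ for all $x,y\in Z$. Summing only over the chambers $z=u^jc$, we also get
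\begin{equation}\label{eq:unbounded}
\|f_{u^kc}-f_c\|_p^p\ge\sum_{j>0}|\varphi(u^{k-j})-\varphi(u^{-j})|^p\longrightarrow\infty\qquad(k\to\infty),
\end{equation}
by the second inequality of Lemma~\ref{lem:floyd}.

Let $V$ be the space of measurable maps $\xi\colon G\to\ell^p(Z)$ with $\xi(\gamma g)=\theta(\gamma)\xi(g)$ for $\gamma\in\Gamma$ and with $\|\xi\|^p=\int_D\|\xi(g)\|_p^p\,dg<\infty$. It is isometric to $L^p(D\times Z)$, and right translation is a continuous isometric representation of $G$ on~$V$. Put
\[
b(h)(g)=f_{\rho_{gh}}-f_{\rho_g}.
\]
By \eqref{eq:rho}, this map is equivariant in~$g$ and has norm at most $B|h|$ at every~$g$. As $D$ has finite measure, $b(h)\in V$. Moreover, $b(hh')(g)=b(h)(g)+b(h')(gh)$. So $b$ is a cocycle, and it is continuous because it vanishes on~$K$.

If $h\in N_J$ lifts $u^k$, then \eqref{eq:rho} gives
\[
\|b(h)\|^p\ge\int_K\|f_{ghc}-f_{gc}\|_p^p\,dg=\|f_{u^kc}-f_c\|_p^p .
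\]
By \eqref{eq:unbounded}, $b$ is unbounded on~$N$.
\end{proof}

\section{Actions on Hilbert spaces}\label{sec:hilbert}

In this section, $\lesssim$ and $O(\cdot)$ hide constants that depend only on $A$, $J$ and~$q$.

\begin{thm}\label{thm:hilbert}
There are a continuous representation $\pi$ of $G$ on a Hilbert space and a non-zero $G$-invariant continuous functional $E$ such that
\begin{enumerate}
\item $\|\pi(h)\|\lesssim(1+|h|)^8$ for all $h\in G$;
\item $E$ vanishes on every $N$-invariant vector.
\end{enumerate}
\end{thm}

The affine action in the Main Theorem is the one on the hyperplane $\{E=1\}$.

\begin{defn}[graph of residues]
In this section, a \emph{residue} is a residue of $Z$ of rank $|J|-1$. Let $Y$ be the bipartite graph whose vertices are the chambers and the residues of~$Z$, with edges given by containment. We write $|xy|$ for the distance in~$Y$. For chambers we have $|xy|\le2d(x,y)$.
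\end{defn}

For a finitely supported $f\colon Z\to\mathbb C$ and $Q\subset Z$, put $f(Q)=\sum_{x\in Q}f(x)$ and $\varepsilon(f)=f(Z)$. The main work lies in the following statement about~$Z$ alone, whose proof occupies Sections~\ref{sec:graph}--\ref{sec:complete}.

\begin{prop}\label{prop:norms}
The distance $|c\,wc|$ is unbounded for $w\in W_J$. Moreover, there are Euclidean norms $\|\cdot\|_x$, $x\in Z$, on the finitely supported functions such that, for all $x,y\in Z$ and all type-preserving automorphisms $\gamma$ of~$Z$,
\begin{align}
\|\gamma f\|_{\gamma x}&\lesssim\|f\|_x,\label{eq:n1}\\
\|f\|_y&\lesssim(1+|xy|)^8\|f\|_x,\label{eq:n2}\\
(1+|xy|)\,|\varepsilon(f)|&\lesssim\|f\|_x+\|f\|_y.\label{eq:n3}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
The norms are equivalent, so they have a common completion~$H$. The automorphisms and the functional~$\varepsilon$ extend to~$H$, and \eqref{eq:n1}--\eqref{eq:n3} remain valid. Let $\mathcal H$ be the Hilbert space of measurable maps $\xi\colon G\to H$ with
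\[
\xi(\gamma g)=\theta(\gamma)\xi(g)\quad(\gamma\in\Gamma),\qquad
\|\xi\|^2=\int_D\|\xi(g)\|_{\rho_g}^2\,dg<\infty .
\]
By \eqref{eq:rho} and \eqref{eq:n1}, replacing $D$ by another fundamental domain changes this integral by at most a uniform factor. Let $\pi$ be right translation and let $E(\xi)=\int_D\varepsilon(\xi(g))\,dg$. The functional $E$ is invariant and non-zero. It is continuous by \eqref{eq:n3} with $x=y$, since $D$ has finite measure.

\emph{Ad 1.} By \eqref{eq:rho} and \eqref{eq:n2},
\[
\|\pi(h)\xi\|^2\lesssim(1+|h|)^{16}\int_D\|\xi(gh)\|_{\rho_{gh}}^2\,dg\lesssim(1+|h|)^{16}\|\xi\|^2,
\]
because $Dh$ is a fundamental domain. Locally constant maps with compact support modulo~$\Gamma$ are dense in~$\mathcal H$ and have open stabilizers. So $\pi$ is continuous.

\emph{Ad 2.} Let $\xi$ be $N$-invariant and let $h\in N_J$. For almost all $k\in K$ we have $\xi(kh)=\xi(k)$, and the distance in $Y$ from $\rho_k=c$ to $\rho_{kh}=khc$ is $|c\,hc|$. Thus \eqref{eq:n3} gives
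\[
(1+|c\,hc|)\,|\varepsilon(\xi(k))|\lesssim\|\xi(k)\|_{\rho_k}+\|\xi(kh)\|_{\rho_{kh}} .
\]
The right-hand side has norm $O(\|\xi\|)$ in $L^2(K)$, uniformly in~$h$. Since $|c\,hc|$ is unbounded, $\varepsilon\circ\xi$ vanishes almost everywhere on~$K$. This function is left $\Gamma$-invariant and right $N$-invariant, and both groups are countable. By Lemma~\ref{lem:lattice} it vanishes almost everywhere on~$G$.
\end{proof}

\subsection{The graph of residues}\label{sec:graph}

The next two lemmas are forms of the relative hyperbolicity of~$Z$ (compare~\cite{cap}) and of standard properties of fine hyperbolic graphs (compare~\cite{cd}). We prove the versions that we need.

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item The distance $|c\,wc|$ is unbounded for $w\in W_J$.
\item If two chambers $z,z'$ of a residue $R$ are joined in $Y$ by a path of length $t$ that avoids~$R$, then $d(z,z')\lesssim t$.
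\item The graph $Y$ is Gromov hyperbolic.
\end{enumerate}
\end{lem}

\begin{proof}
If $|J|=2$, then $Y$ is an infinite locally finite tree in which $W_Jc$ lies along a line, and all claims are clear. Assume that we are in the second case of Lemma~\ref{lem:J}.

\emph{Ad 1.} If $|c\,wc|\le2t$, then $w$ is a product of $t$ elements of subgroups $W_I$ with $I\subsetneq J$. By the deletion condition, the factors can be chosen so that their lengths add up to $\ell(w)$. The $W_I$ have polynomial growth, whereas $W_J$ has exponential growth. So no single $t$ works for all~$w$.

\emph{Ad 2.} This is clear if $R$ is finite. Let $R$ be of affine type~$I$, and let $R'\ne R$ be a residue of type~$I'$. The projection of $R'$ to $R$ is a residue of type $I\cap wI'w^{-1}$, where $w$ is the shortest Weyl distance from $R$ to $R'$~\cite[Section~5.3]{ab}.

Suppose that this type is~$I$. The only fixed point of $W_I$ in $\HH^m\cup\partial\HH^m$ is its ideal vertex, so that vertex is the $w$-translate of the vertex of type~$I'$. This forces $I'=I$ and $w\in W_I$, that is, $R'=R$. Hence the type is a proper subset of~$I$, and the projection of $R'$ has uniformly bounded diameter. Projecting the given path to $R$ proves the claim.

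\emph{Ad 3.} Realize the chambers as copies of the hyperbolic simplex, without its ideal vertices. Apartments become copies of $\HH^m$, and the usual retraction argument shows that the realization is CAT$(-1)$~\cite[Section~12.2]{ab}. In particular, its triangles are $1$-slim. Residues are convex, as one sees in an apartment.

Let $Y'$ be the graph on $Z$ in which two chambers are adjacent if they lie in a common residue. It is quasi-isometric to~$Y$. Two distinct chambers whose realizations meet are adjacent in~$Y'$. More generally, chambers containing points at distance at most~$1$ are at bounded distance in~$Y'$. Indeed, we may assume that both points lie in $\HH^m$. Deep in a cusp, a unit ball is covered by the chambers at one ideal vertex. On the remaining cocompact set we use local finiteness.

Let $L(x,y)\subset Y'$ be the connected subgraph spanned by the chambers that meet the segment between the incentres of $x$ and~$y$. By slimness, $L(x,y)$ lies in a uniform neighbourhood of $L(x,z)\cup L(z,y)$. By convexity of residues, it has diameter at most~$3$ if $x$ and $y$ are equal or adjacent. A connected graph with such a family of subgraphs is hyperbolic~\cite[Proposition~3.1]{bow}.
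\end{proof}

\begin{lem}[thin triangles]\label{lem:thin}
There is $\sigma\ge1$ with the following properties.
\begin{enumerate}
\item Let $z$ be a chamber on one side of a geodesic triangle in~$Y$. Then another side contains a chamber $z'$ with $d(z,z')\le\sigma$ and with the same image in the comparison tripod.
\item If two chambers lie on geodesics from $y$ to $x$, at the same distance from~$y$, then their gallery distance is at most~$\sigma$.
\item Let $R$ be a residue, let $x,y\ne R$ be vertices, and let $z,z'$ be the neighbours of $R$ on geodesics from $R$ to $x$ and to~$y$. If $d(z,z')>\sigma$, then $|xy|=|xR|+|Ry|$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\tau$ from a geodesic triangle to its comparison tripod does not increase distances, and its fibres have diameter at most some integer~$\eta$. Regard the triangle as a closed walk, and let $v$ be a vertex that it visits only once. Over each component of the complement of the closed $(\eta+1)$-ball around $\tau(v)$, the walk consists of one arc with both ends in one fibre. Replace these at most three arcs by geodesics, which we call bridges. The new closed walk has length at most $L=9\eta+6$.

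Assign each bridge to the component of the complement of $\tau(v)$ that contains the image of its ends. Every vertex of a bridge is within $\eta/2$ of one of its ends. So a bridge misses the fibre over $\tau(v)$, and it misses the parts of the walk, bridges included, that belong to other components.

\emph{Ad 1.} If $z$ lies on another side, take $z'=z$. Otherwise take $v=z$. The new walk contains a simple path that avoids $z$ and joins the two neighbours of~$z$ on its side. These neighbours belong to different components, so the path contains a vertex $z'\ne z$ of the fibre over $\tau(z)$. This vertex lies on another side, and it is a chamber by parity. Thus $z$ and $z'$ lie on an embedded circuit of length at most~$L$. Applying Lemma~\ref{lem:Y}.2 to every residue on the circuit gives $d(z,z')\lesssim L^2$.

\emph{Ad 2.} Apply the first part to a triangle with one trivial side.

\emph{Ad 3.} If $|xy|<|xR|+|Ry|$, then the triangle with corners $x,R,y$ visits $v=R$ only once. The new walk joins $z$ to $z'$ while avoiding~$R$. Lemma~\ref{lem:Y}.2 gives $d(z,z')\lesssim L$.
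\end{proof}

\subsection{Cells}

Fix a chamber $o$ and a total order on~$Z$. We call $|oz|$ the \emph{level} of~$z$. Among the sequences of chambers along geodesics from $o$ to a chamber~$x$, choose the lexicographically least. There are only finitely many such sequences, by Lemma~\ref{lem:thin}.2. Initial segments of chosen sequences are again chosen, so $Z$ becomes a tree with root~$o$. We write $z\preceq x$ if $z$ is an ancestor of~$x$, allowing $z=x$.

\begin{defn}[cells and cell norms]
For a chamber $z$, let $P(z)$ consist of the chambers $v$ with $d(z,v)\le\sigma$ and the residues that contain~$z$. The \emph{profile} of $x$ at $z$ is the function $y\mapsto|yx|$ on~$P(z)$. Partition the set
\[
\{x\in Z : z\preceq x,\ |ox|=k\}
\]
according to the profile at~$z$. The parts are the \emph{$o$-cells} with \emph{base} $z$ and \emph{radius}~$k$. Cells with different bases are counted separately. For $a\in\{0,5\}$, put
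\[
\|f\|_{o,a}^2=\sum_{Q}(1+k(Q))^{2a}\,|f(Q)|^2,
\]
where $Q$ runs over the $o$-cells and $k(Q)$ is the radius of~$Q$.
\end{defn}

The set $P(z)$ has bounded size and bounded diameter in~$Y$, and $|zx|=k-|oz|$ on the set above. So there are $O(1)$ cells with a given base and radius. Each chamber lies in finitely many cells and is itself a cell. Hence $\|\cdot\|_{o,a}$ is a Euclidean norm. Functions supported on different levels are orthogonal for it.

Norms of this kind were introduced by Lafforgue~\cite{laf} for locally finite hyperbolic graphs. Here a chamber may have infinitely many children. The next lemma handles this by treating all but finitely many children at once, at the price of signs.

\begin{lem}[change of root]\label{lem:root}
Let $o,o'$ be chambers, each with its own total order on~$Z$, and let $r=1+|oo'|$. The indicator function of each $o'$-cell $Q'$ is a sum, with signs~$\pm1$, of $O(r^3)$ indicator functions of $o$-cells whose radii differ from $k(Q')$ by less than~$r$. Each $o$-cell occurs $O(r^2)$ times in all these sums together.
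\end{lem}

\begin{proof}
Levels, ancestors and children refer to the root~$o$. We call two chambers \emph{close} if their gallery distance is at most~$\sigma$. Let $Q'$ have base~$z'$ and put $F=P(z')\cup\{o'\}$.

\emph{Step 1: whether $x\in Q'$ depends only on the numbers $|yx|$ with $y\in F$.} Suppose that $|o'x|$ and the profile of $x$ at $z'$ are those prescribed by~$Q'$. Then $z'$ lies on a geodesic from $o'$ to~$x$. Consider the chambers on such geodesics at distance $|o'z'|$ from~$o'$. By Lemma~\ref{lem:thin}.2 they are all close to~$z'$, so this set is determined by the profile. The chosen sequence from $o'$ to~$x$ passes through the member of this set whose own chosen sequence is least. So the profile decides whether it passes through~$z'$.

\emph{Step 2: a finite subtree.} Let $M$ be the set of chambers on geodesics from $o$ to vertices of~$F$. By Lemma~\ref{lem:thin}.2, it has $O(1)$ elements on each level. Let $T$ be the set of ancestors of chambers that are close to an element of~$M$. This is a finite subtree containing~$o$, with levels at most $|oz'|+r+4\sigma$.

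For each residue $R$ and each $y\in F\setminus\{R\}$, fix a neighbour $y_R$ of $R$ on a geodesic from $R$ to~$y$. Call a child $z^+$ of $z\in T$ \emph{exceptional} if $z^+\in T$, or if $z^+$ is close to some $y_R$ with $z\in R$. Each $z\in T$ has $O(1)$ exceptional children outside~$T$.

Let $z(x)$ be the last ancestor of $x$ in~$T$. The cell $Q'$ is partitioned into the sets
\[
Q'_{k,z}=\{x\in Q' : |ox|=k,\ z(x)=z\}.
\]

\emph{Step 3: decomposing a non-empty set $Q'_{k,z}$.} If $k=|oz|$, this set is the cell~$\{z\}$. Otherwise, consider any $x$ of level~$k$ with $z(x)=z$. Let $z^+\notin T$ be the child of $z$ with $z^+\preceq x$.

Suppose first that $z^+$ is exceptional, and let $y\in F$. As $z^+$ is not close to any element of~$M$, Lemma~\ref{lem:thin}.1 shows that it is close to a chamber on a geodesic from $y$ to~$x$. Hence
\[
|yx|=\min\{|yv|+|vx| : v\text{ is close to }z^+\}.
\]
By Step~1, the descendants of $z^+$ in $Q'_{k,z}$ form a union of $O(1)$ cells with base~$z^+$.

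Suppose next that $z^+$ is not exceptional. Let $\Res(x)$ be the set of residues $R\ni z$ with $|Rx|=|zx|-1$. A residue $R$ containing $z$ and $z^+$ belongs to $\Res(x)$. By Lemma~\ref{lem:thin}.3 it satisfies $|yx|=|yR|+|Rx|$ for all $y\in F$. Together with the triangle inequality, this gives
\[
|yx|=k-|oz|-1+\min_{R\in\Res(x)}|yR|\qquad(y\in F).
\]
By Step~1, there is therefore a $\{0,1\}$-valued function $\psi$, depending on $Q'$, $k$ and~$z$, with $1_{Q'}(x)=\psi(\Res(x))$ for all such~$x$. On level~$k$, the indicator function of the corresponding part of $Q'_{k,z}$ is
\begin{equation}\label{eq:signed}
x\longmapsto 1_{z\preceq x}\,\psi(\Res(x))-\sum_{z^+\text{ exceptional}}1_{z^+\preceq x}\,\psi(\Res(x)).
\end{equation}
The set $\Res(x)$ is determined by the profile of $x$ at~$z$. If $z^+\preceq x$, it is also determined by the profile at~$z^+$. Indeed, a residue $R\ni z$ lies in $\Res(x)$ if and only if it contains a chamber $v$ with $|vx|=|z^+x|$, and such a chamber is close to $z^+$ by Lemma~\ref{lem:thin}.2. So each term of \eqref{eq:signed} is a sum of $O(1)$ indicator functions of cells.

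Altogether, $1_{Q'_{k,z}}$ is a signed sum of cells of radius~$k$, with $O(1)$ terms based at $z$ and $O(1)$ terms based at each exceptional child of~$z$.

\emph{Step 4: counting.} Let $x\in Q'_{k,z}$. Then $|k-k(Q')|<r$. Apply Lemma~\ref{lem:thin}.1 to the triangle formed by a fixed geodesic $[o,o']$ and geodesics along the two chosen sequences ending at~$x$. One of the following holds.
\begin{itemize}
\item The chamber $z'$ is close to a chamber of $[o,o']$. Then $|oz'|\le r+2\sigma$.
\item The chamber $z'$ is close to an ancestor $z_1$ of~$x$. Since $z'\in M$, we have $z_1\in T$ and hence $z_1\preceq z$. Thus $|oz|\ge|oz_1|\ge|oz'|-2\sigma$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:levels}
|oz'|-r-2\sigma\le|oz|\le|oz'|+r+4\sigma .
\end{equation}

Fix $Q'$. The tree $T$ has $O(r^2)$ vertices on the levels \eqref{eq:levels}, because these vertices are ancestors of $O(r)$ chambers on the same levels. There are $O(r)$ values of~$k$. By Step~3, the expression for $1_{Q'}$ has $O(r^3)$ terms.

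Conversely, fix an $o$-cell. Its radius is~$k$, and $z$ is its base or the parent of its base. In the first case above, there are $O(r)$ possibilities for~$z'$. In the second case, \eqref{eq:levels} gives $|oz|-|oz_1|\le r+6\sigma$. So there are $O(r)$ possibilities for~$z_1$, and hence for~$z'$. There are $O(r)$ possibilities for $k(Q')$, and $O(1)$ cells $Q'$ with given base and radius. In each of the resulting $O(r^2)$ sums, our cell occurs $O(1)$ times.
\end{proof}

\subsection{Completing the proof of the norm estimates}\label{sec:complete}

\begin{proof}[Proof of Proposition~\ref{prop:norms}]
The first claim is Lemma~\ref{lem:Y}.1. Fix a total order on~$Z$ and put $\|f\|_o=\|f\|_{o,5}$ for every chamber~$o$. Let $r=1+|oo'|$. Lemma~\ref{lem:root} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:compare}
\|f\|_{o',a}\lesssim r^{3+a}\,\|f\|_{o,a}\qquad(a=0,5),
\end{equation}
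even if the two norms are defined with different orders. The case $a=5$ is \eqref{eq:n2}. An automorphism carries the norm at~$o$ to the norm at its image, defined with the transported order. So \eqref{eq:n1} follows from \eqref{eq:compare} for two equal roots.

It remains to prove \eqref{eq:n3}. Let $S_k=\{x\in Z:|o'x|=k\}$. This set is a union of $O(1)$ cells with base~$o'$, so $|f(S_k)|\lesssim\|1_{S_k}f\|_{o',0}$. Put $t=|oo'|/2$ and $B=\{x\in Z:|o'x|\le t\}$. By Cauchy--Schwarz,
\[
|f(Z\setminus B)|\lesssim\Bigl(\sum_{k>t}(1+k)^{-10}\Bigr)^{1/2}\|f\|_{o',5}\lesssim r^{-4}\|f\|_{o'} .
\]
Let $f^+$ be the restriction of $f$ to $\{x\in Z:|ox|\ge t\}$. This set contains~$B$. Using Cauchy--Schwarz and then \eqref{eq:compare} with $a=0$, we obtain
\[
|f(B)|=|f^+(B)|\lesssim r^{1/2}\|f^+\|_{o',0}\lesssim r^{7/2}\|f^+\|_{o,0}\lesssim r^{7/2-5}\|f\|_{o}.
\]
Adding the two estimates gives $r\,|\varepsilon(f)|\lesssim\|f\|_o+\|f\|_{o'}$, which is \eqref{eq:n3}.
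\end{proof}

\end{document}
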